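\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Rational normal curves via linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Carlini and
Catalisano on rational normal curves in $\PP^n$ which contain
$p\geq 1$ generic points and are $(n-1)$-secant to $n+3-p$ generic
linear spaces of codimension two. Once one point is fixed, all the
other conditions become linear equations, and a single linear system
gives both existence and uniqueness. A cross ratio accounts for the
cases in which there is no curve.
\end{abstract}

\maketitle

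\section{Introduction}

This paper is about rational normal curves in $\PP^n$ with assigned
points and assigned secant spaces of codimension two. The ground field
is $\CC$, and {\it rnc} stands for rational normal curve. A rnc and a
linear space are called {\it $(n-1)$-secant} when they have exactly
$n-1$ distinct points in common.

The subject starts with Veronese's theorem that $n+3$ generic points of
$\PP^n$ lie on exactly one rnc. An assigned point and an assigned
$(n-1)$-secant space of codimension two each count for $n-1$
conditions, so one may try to trade points for spaces. The case of
three points and $n$ spaces is Steiner's construction. The cases of two
points and of one point were considered by Veneroni and by Todd, who
treated them in $\PP^4$ using a Cremona transformation. We refer to
\cite{CC07} for this history. In that paper Carlini and Catalisano
settled all the cases with at least one point, proving as their
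Theorem 4.7 the following

\medskip
\noindent{\bf Theorem \ref{final}.} {\it Let $n\geq 3$, $p\geq 1$ and
$l\geq 0$ be integers with $p+l=n+3$, and take $p$ generic points and
$l$ generic linear spaces of codimension two in $\PP^n$. If $(p,l)$ is
one of
\[
(n+3,0),\ (n+2,1),\ (3,n),\ (2,n+1),\ (1,n+2),
\]
then exactly one rational normal curve contains the points and is
$(n-1)$-secant to the spaces. For the remaining pairs, namely those with
$p\geq 4$ and $l\geq 2$, there is none.}
\medskip

The proof in \cite{CC07} has a separate argument for each of the five
pairs. It uses an incidence correspondence over the Hilbert scheme, a
Cremona transformation, Bezout's theorem for suitable quadrics and, for
$p=1$, a matrix computation which depends on the parity of $n$. The
same authors later recovered existence for the first two pairs from the
geometry of Segre varieties \cite[Section 3.2]{CC09}. A modern
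treatment of Veneroni's transformations is given in \cite{DFHST}, and
Cela and Lian \cite{CL} solve the interpolation problem for rational
curves of any degree with one secant space. We know of no other proof
of the whole theorem.

Our proof rests on one observation. A rnc is the rank one locus of a
$2\times n$ matrix of linear forms. If the curve is to contain a point
$P$, the first row can be fixed in advance, and then {\it each of the
other $n+2$ conditions consists of $n-1$ linear equations in the
coefficients of the second row}. This is true for points and for spaces
alike. Since
\[
n(n+1)-(n+2)(n-1)=2,
\]
we expect a two dimensional space of solutions. The first row is itself
a solution, so this amounts to one matrix up to row operations, and
hence to one curve. It remains to see, in one example for each pair,
that the equations are independent and that the matrix does define a
rnc with the required secants. Faces of the coordinate simplex provide
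all five examples at once. Thus the proof needs only linear algebra and
the density of non-empty open sets in an irreducible variety, and it
uses no result of the papers above.

Several ingredients are not ours. The matrix description of rnc's and
of their secant spaces is classical, see \cite[Lectures 1 and
9]{Harris}. Testing on a special configuration is the strategy of
\cite{CC07}. The proofs of Propositions 4.5 and 4.6 there, in which a
point is used to normalize a row, are the closest precedent for our
argument. Obstructions coming from a comparison of two projections
appear in \cite[Section 4.3]{CC09}. Finally, Lemmas \ref{curves} and
\ref{secants} are geometric versions of standard facts of control
theory about controllable pairs and controlled invariant subspaces; see
\cite{Wonham}, and \cite{Rosenthal} for the link between that theory
and rational curves. What we add is the reduction of all five cases to
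one linear system, together with the examples which make its rank
evident.

The paper is organized as follows. Section \ref{notation} sets up the
linear system, and Section \ref{twisted} illustrates it for twisted
cubics. The theorem is proved in Section \ref{main}. Section
\ref{remarks} is not needed for the proof; there we show that a curve
also exists for $(p,l)=(0,n+3)$, a question left open in \cite{CC07}
for $n>3$.

\section{Notation and basic facts}\label{notation}

Let $n\geq 3$ and $\PP^n=\PP(V)$, where $V=\CC^{n+1}$ has basis
$e_0,\ldots,e_n$ and coordinates $x_0,\ldots,x_n$. A rnc is the image
of a map $\PP^1\to\PP^n$ whose components are a basis of the
polynomials of degree at most $n$ in an affine parameter $t$. By
Vandermonde's determinant, any $n+1$ distinct points of a rnc are
linearly independent.

Since $p\geq 1$, after a projectivity one of the given points is
$P=[v]$, with $v=(1,\ldots,1)$. We put $W=\{x_0=0\}\subset V$ and we
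let
\[
\pi:V\to W,\qquad \pi x=x-x_0v,
\]
be the projection along $v$. For a linear map $A:V\to W\subset V$ we
set
\begin{align*}
\cC_A&=\{[x]\in\PP^n : \pi x \mbox{ and } Ax \mbox{ are linearly dependent}\},\\
\Delta(A)&=\det(v,Av,\ldots,A^nv).
\end{align*}
So $\cC_A$ consists of $P$ and of the points $[x]$ such that
$Ax=t\,\pi x$ for some $t\in\CC$.

\begin{lem}\label{curves}
If $\Delta(A)\neq 0$, then $\cC_A$ is a rnc, and for each $t\in\CC$ the
equation $Ax=t\,\pi x$ defines a single point. Every rnc through $P$
arises in this way.
\end{lem}

\begin{proof}
Let $y_0,\ldots,y_n$ be the coordinates of $x$ in the basis
$v,Av,\ldots,A^nv$. The last $n$ vectors of this basis span $W$, so we
can write $A^{n+1}v=\sum_{i=1}^n c_iA^iv$, and $Ax=t\,\pi x$ reads
\[
y_{i-1}=ty_i-c_iy_n,\qquad i=1,\ldots,n.
\]
Up to a scalar there is one solution, in which $y_n=1$ and $y_{n-j}$ is
a monic polynomial of degree $j$ in $t$. These polynomials parameterize
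a rnc, whose point at $t=\infty$ is $P$.

Conversely, a rnc $\cC$ through $P$ has a parameterization
$\gamma(t)=t^nw_0+t^{n-1}w_1+\ldots+w_n$, where $w_0=v,w_1,\ldots,w_n$
is a basis of $V$. Define $Aw_i=\pi w_{i+1}$ for $i<n$, and $Aw_n=0$.
Then $A\gamma(t)=t\,\pi\gamma(t)$, so $\cC\subset\cC_A$. By induction
$A^iv\in w_i+\langle w_0,\ldots,w_{i-1}\rangle$ for $i\leq n$. Hence
$\Delta(A)\neq 0$, so $\cC_A$ is a rnc and $\cC=\cC_A$.
\end{proof}

Let $U\subset V$ be a subspace of dimension $k\leq n-1$ with
$v\notin U$, so that $\pi$ is injective on $U$. We say that $A$
{\it respects} $U$, or $\PP(U)$, if
\[
AU\subset\pi U.
\]
This condition is linear in $A$. When it holds,
$A_U=(\pi|_U)^{-1}\circ A|_U$ is an endomorphism of $U$.

\begin{lem}\label{secants}
Let $\Delta(A)\neq 0$. Then $\PP(U)$ meets $\cC_A$ in exactly $k$
distinct points if and only if $A$ respects $U$ and $A_U$ has $k$
distinct eigenvalues.
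\end{lem}

\begin{proof}
If $[u_1],\ldots,[u_k]$ are distinct points of $\PP(U)\cap\cC_A$, then
the $u_j$ are a basis of $U$, and $Au_j=t_j\,\pi u_j$, where the $t_j$
are distinct by Lemma \ref{curves}. Conversely, if $A$ respects $U$,
the points of $\PP(U)\cap\cC_A$ are the lines spanned by eigenvectors
of $A_U$.
\end{proof}

For $p+l=n+3$, a {\it datum of type $(p,l)$} is a list
$\delta=(U_1,\ldots,U_{n+2})$ of subspaces not containing $v$, of which
$p-1$ have dimension $1$ and $l$ have dimension $n-1$. The point $P$ is
not listed, but it is counted in $p$. Listing the points first, the
data of a given type form an irreducible variety $\cD$, open in a
product of Grassmannians. A rnc {\it satisfies} $\delta$ if it contains
$P$ and meets each $\PP(U_i)$ in exactly $\dim U_i$ points. We consider
the vector space
\[
S(\delta)=\{A\in\Hom(V,W) : A \mbox{ respects } U_1,\ldots,U_{n+2}\},
\]
which always contains $\pi$.

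\begin{lem}\label{test}
Suppose that some $\delta_0\in\cD$ is satisfied by a rnc and has
$\dim S(\delta_0)\leq 2$. Then the generic $\delta\in\cD$ is satisfied
by exactly one rnc.
\end{lem}

\begin{proof}
The space $S(\delta)$ is the kernel of the natural map
\[
\Hom(V,W)\longrightarrow\bigoplus_{i=1}^{n+2}\Hom(U_i,W/\pi U_i).
\]
Each summand has dimension $n-1$. So this is a system of $n(n+1)-2$
equations in $n(n+1)$ unknowns, whose coefficients, in local frames,
are regular functions of $\delta$. By hypothesis it has maximal rank at
$\delta_0$. Let $\cC_{A_0}$, with $\Delta(A_0)\neq 0$, satisfy
$\delta_0$; then $A_0\in S(\delta_0)$ by Lemma \ref{secants}. By
Cramer's rule, on a Zariski neighbourhood of $\delta_0$ we have
$\dim S(\delta)=2$, and there is a solution $A=A(\delta)\in S(\delta)$
which is regular in $\delta$ and equals $A_0$ at $\delta_0$.

The determinant $\Delta(A)$ and the discriminants of the characteristic
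polynomials of the $A_{U_i}$ are non-zero at $\delta_0$, and hence on a
dense open subset of $\cD$. For $\delta$ in this subset, $\cC_A$ is a
rnc satisfying $\delta$, by Lemmas \ref{curves} and \ref{secants}.

By the same lemmas, any rnc satisfying such a $\delta$ is $\cC_B$ for
some $B\in S(\delta)$ with $\Delta(B)\neq 0$. Since $\pi v=0$, neither
$A$ nor $B$ is a multiple of $\pi$. Thus $B=a\pi+bA$ with $b\neq 0$,
and $\cC_B=\cC_A$.
\end{proof}

To compute $S(\delta)$ we write $Ax=(G_0(x),\ldots,G_n(x))$, where the
$G_i$ are linear forms and $G_0=0$. If $\dim U=n-1$, then $U+\CC v$ is
a hyperplane $\{F=0\}$, and it cuts $W$ in $\pi U$. Therefore
\begin{equation}\label{hyperplane}
A \mbox{ respects } U \iff F\circ A \mbox{ vanishes on } U.
\end{equation}
For $\Lambda_{i,j}=\{x_i=x_j=0\}$, with $i\neq j$, we have
$F=x_i-x_j$, and so
\begin{equation}\label{face}
A \mbox{ respects } \Lambda_{i,j} \iff G_i-G_j\in\langle x_i,x_j\rangle .
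\end{equation}

\section{The $\PP^3$ case}\label{twisted}

We pause to show what the method looks like for $n=3$. A twisted cubic
through $P$ is the rank one locus of a matrix
\[
\begin{pmatrix}
x_1-x_0 & x_2-x_0 & x_3-x_0\\
G_1 & G_2 & G_3
\end{pmatrix}.
\]
There are twelve unknown coefficients, and five further points or
chords give ten linear equations.

Consider the case of five chords. As four of them we take a skew
quadrilateral of edges of the coordinate tetrahedron. By \eqref{face},
they impose
\begin{gather*}
G_1\in\langle x_0,x_1\rangle,\qquad G_2-G_1\in\langle x_1,x_2\rangle,\\
G_3-G_2\in\langle x_2,x_3\rangle,\qquad G_3\in\langle x_3,x_0\rangle,
\end{gather*}
and the solutions are $G_i=d_ix_i-d_0x_0$. Four unknowns
$d_0,\ldots,d_3$ are left, and a suitable fifth chord reduces them to
two. We obtain the same forms $G_i$ if, in place of the quadrilateral,
we take the four vertices, or one vertex and the three edges of the
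opposite face. This is why all the cases can be handled together.

\section{General results}\label{main}

The three configurations just described make sense in every dimension.

\begin{lem}\label{diagonal}
Suppose that $A$ respects the $n+1$ members of one of the following
lists:
\begin{itemize}
\item[(a)] the points $[e_0],\ldots,[e_n]$;
\item[(b)] the point $[e_0]$ and the spaces
$\Lambda_{0,1},\Lambda_{0,2},\ldots,\Lambda_{0,n}$;
\item[(c)] the spaces
$\Lambda_{0,1},\Lambda_{1,2},\ldots,\Lambda_{n-1,n},\Lambda_{n,0}$.
\end{itemize}
Then $A=\pi D$ for a diagonal matrix $D=\mathrm{diag}(d_0,\ldots,d_n)$,
that is, $G_i=d_ix_i-d_0x_0$ for all $i$.
\end{lem}

\begin{proof}
(a) The hypothesis says that $Ae_i=d_i\,\pi e_i$ for some scalars
$d_i$.

(b) By \eqref{face}, $G_i=d_ix_i-c_ix_0$ for $i\geq 1$. The vector
$Ae_0=-(0,c_1,\ldots,c_n)$ is a multiple of $\pi e_0=-(0,1,\ldots,1)$,
so the $c_i$ have a common value $d_0$.

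(c) By \eqref{face}, $G_{i+1}-G_i=d_{i+1}x_{i+1}-c_ix_i$, with indices
modulo $n+1$. The sum of all these equations gives $c_i=d_i$ for every
$i$. The sum of the first $i$ of them is then $G_i=d_ix_i-d_0x_0$.
\end{proof}

\begin{prop}\label{exist}
The generic datum of type $(n+3,0)$, $(n+2,1)$, $(3,n)$, $(2,n+1)$ or
$(1,n+2)$ is satisfied by exactly one rnc.
\end{prop}

\begin{proof}
The rnc $\cC$ parameterized by
\[
t\longmapsto\left[\frac1t:\frac1{t-1}:\ldots:\frac1{t-n}\right]
\]
passes through $[e_i]$ at $t=i$ and through $P$ at $t=\infty$. Let
$\PP(U)$ be the span of either one or $n-1$ further points of $\cC$. We
form $\delta_0$ by adding $U$ to one of the lists of Lemma
\ref{diagonal}. Every member of $\delta_0$ is spanned by at most $n-1$
points of $\cC\setminus\{P\}$, and so it contains no other point of
$\cC$. Hence $\delta_0$ is a datum and $\cC$ satisfies it. All five
types occur:
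\[
\begin{array}{c|ccc}
 & \mathrm{(a)} & \mathrm{(b)} & \mathrm{(c)}\\ \hline
\dim U=1 & (n+3,0) & (3,n) & (2,n+1)\\
\dim U=n-1 & (n+2,1) & (2,n+1) & (1,n+2)
\end{array}
\]
By Lemmas \ref{test} and \ref{diagonal}, it suffices to check that the
diagonal matrices $D$ for which $\pi D$ respects $U$ form a space of
dimension at most two.

If $U=\langle u\rangle$, the condition is that $Du$ lies in the two
dimensional space $\langle u,v\rangle$. The map $D\mapsto Du$ is
injective, because no coordinate of $u$ is zero.

If $\dim U=n-1$, let $U+\CC v=\{F=0\}$. By \eqref{hyperplane}, the
condition is that $F\circ\pi D=F\circ D$ lies in the two dimensional
space of forms vanishing on $U$. The hyperplane $\{F=0\}$ contains $n$
points of $\cC$ other than the $[e_i]$, so $F(e_i)\neq 0$ for all $i$.
Hence the map $D\mapsto F\circ D$ is injective.
\end{proof}

\begin{prop}\label{notexist}
If $p\geq 4$ and $l\geq 2$, no rnc contains $p$ generic points and is
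$(n-1)$-secant to $l$ generic linear spaces of codimension two.
\end{prop}

\begin{proof}
Let $\Lambda=\{F=G=0\}$ be $(n-1)$-secant to a rnc $\cC\simeq\PP^1$.
On $\cC$, the forms $F$ and $G$ become independent binary forms of
degree $n$ with $n-1$ common roots. Cancelling the common factor, we see
that the projection $[F:G]$ from $\Lambda$ agrees on
$\cC\setminus\Lambda$ with an isomorphism $\cC\to\PP^1$. So, given two
such spaces and four points of $\cC$ outside them, the two projections
of the four points have the same cross ratio.

For two spaces and four points in $\PP^n$, it is an open condition that
the two cross ratios be defined and different. The condition holds for
$\Lambda_{0,1}$, $\Lambda_{2,3}$ and the points
$[1:s_j:1:t_j:0:\ldots:0]$, $j=1,\ldots,4$, whenever $(s_j)$ and
$(t_j)$ are quadruples of distinct numbers with different cross ratios.
Hence it holds generically, and then there is no curve.
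\end{proof}

When $p\geq 1$ and $p+l=n+3$, the pairs with $p\leq 3$ or $l\leq 1$ are
exactly the five pairs of Proposition \ref{exist}. So Propositions
\ref{exist} and \ref{notexist} together prove the following

\begin{thm}[Carlini--Catalisano]\label{final}
Let $n\geq 3$, $p\geq 1$ and $l\geq 0$ be integers with $p+l=n+3$, and
take $p$ generic points and $l$ generic linear spaces of codimension
two in $\PP^n$. If $(p,l)$ is one of
\[
(n+3,0),\ (n+2,1),\ (3,n),\ (2,n+1),\ (1,n+2),
\]
then exactly one rational normal curve contains the points and is
$(n-1)$-secant to the spaces. For the remaining pairs, namely those with
$p\geq 4$ and $l\geq 2$, there is none.
\end{thm}

\section{Final remarks}\label{remarks}

\subsection{Linear spaces of other dimensions}

Respecting a subspace of dimension $k$ amounts to $k(n-k)$ linear
equations on $A$. So Lemma \ref{test} holds, with the same proof, for
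lists of subspaces of any dimensions $k_i\leq n-1$ such that
$\sum k_i(n-k_i)=n(n+1)-2$. This gives a test for existence and
uniqueness in those problems of \cite{CC09} which involve at least one
point and in which finitely many curves are expected.

\subsection{The case without points}

For $p=0$ we cannot fix a row, and uniqueness fails: Wakeford found six
twisted cubics with six given generic chords, see \cite[Section
3]{CC07}. Existence for $n>3$ is raised as a question in \cite[Section
6.1]{CC07}. It can be proved with a cyclic configuration similar to
list (c), now built on $n+3$ points. We make no claim of priority over
the classical literature on this case, and we do not determine the
number of curves.

\begin{prop}
For $n+3$ generic linear spaces of codimension two in $\PP^n$, some rnc
is $(n-1)$-secant to all of them.
\end{prop}

\begin{proof}
Let $\gamma(t)=(1,t,\ldots,t^n)$. Given $g\in\mathrm{GL}(V)$ and $n+3$
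lists $(s_{ij})_j$, each of $n-1$ distinct numbers, let $U_i$ be the
span of the vectors $g\gamma(s_{ij})$. We have to show that the map
sending $(g,(s_{ij}))$ to $(U_i)$ is dominant. The dimension of its
source exceeds that of its target by $(n+1)^2-(n+3)(n-1)=4$. So it is
enough to find a point at which the kernel of the differential has
dimension at most $4$.

Choose distinct numbers $t_j$, indexed modulo $n+3$. We take $g=1$, and
$t_i,\ldots,t_{i+n-2}$ as the $i$-th list. A tangent vector
$(M,(\sigma_{ij}))$, with $M\in\mathrm{End}(V)$, is in the kernel when
\[
M\gamma(t_j)+\sigma_{ij}\gamma'(t_j)\in U_i
\qquad\mbox{for all $i$ and } j=i,\ldots,i+n-2 .
\]
Here $\gamma'(t_j)\notin U_i$, so $M$ determines the $\sigma_{ij}$.

Fix $j$, and identify a linear form $F$ with the polynomial
$F(\gamma(t))$. For $r=0,\ldots,n-2$, the vector $M\gamma(t_j)$ lies in
the hyperplane $U_{j-r}+\CC\gamma'(t_j)$, whose equation is
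\[
f_r=(t-t_j)\prod_{k=j-r}^{j-r+n-2}(t-t_k).
\]
The $f_r$ are independent, since $f_r(t_{j-r-1})\neq 0$ while
$f_s(t_{j-r-1})=0$ for $s>r$. So these $n-1$ hyperplanes meet in
$\langle\gamma(t_j),\gamma'(t_j)\rangle$, which therefore contains
$M\gamma(t_j)$.

Write $M\gamma=(m_0,\ldots,m_n)$, where $\deg m_k\leq n$. By what we
have just shown, the polynomials $m_{k+2}-2tm_{k+1}+t^2m_k$ vanish at
all the $n+3$ numbers $t_j$. They have degree at most $n+2$, so they
are zero. Hence $m_k=t^km_0+kt^{k-1}b$, where $b=m_1-tm_0$. From
$t^{n-1}b=m_n-tm_{n-1}$ we get $\deg b\leq 2$. If $b=0$, then
$m_n=t^nm_0$ forces $m_0$ to be constant. Thus $M$ varies in a space of
dimension at most $3+1=4$.
\end{proof}

\end{document}
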